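\documentclass[aps,pra,tightenlines,floatfix,12pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathsf{R}}

\begin{document}

\title{Complete discharge of a phase-coherent atomic circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two atomic clouds joined by a narrow channel are usually described as an RC circuit with the Landauer conductance. This description presumes that the clouds rethermalize. We solve the opposite problem, in which noninteracting atoms evolve unitarily between two chaotic reservoirs with broken time-reversal symmetry. For any finite junction, any bias and any temperature, the transferred particle number is self-averaging and obeys an explicit law throughout the discharge. The current starts at the Landauer value, departs from the exponential, and always reverses. For equal reservoirs on a conductance plateau it reverses exactly once, and the backflow peaks at $\sqrt2$ Heisenberg times whatever the number of channels. The mean discharge curve also determines every transmission eigenvalue of the junction.
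\end{abstract}
\maketitle

\section{Introduction}

A conductance is a property of a steady state, and a steady state needs reservoirs that never run out. In a solid this is rarely a concern, and the Landauer formula~\cite{Landauer} expresses the conductance through the transmission of the conductor alone. Cold-atom circuits are closed. Their reservoirs are finite, and the conductance is inferred from the rate at which a population imbalance decays~\cite{Brantut}. Conductance plateaus have been resolved in this way~\cite{Krinner}.

In their review of the subject, Chien, Peotta and Di Ventra~\cite{Review} stress that these plateaus survive when the reservoirs are collisionless. They ask how far transport coefficients measured in an isolated gas can be identified with those of an open system, and they call for a fully microcanonical analysis. The microcanonical approach explains why a quasi-steady current appears at early times~\cite{Micro}. To follow the whole discharge, one normally keeps the reservoirs thermal, and the result is an exponential~\cite{Amato}. Without collisions this step has no justification. For a few open channels the RC time is comparable to the Heisenberg time, at which the levels of a reservoir are resolved, so interference must be treated nonperturbatively.

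Parts of this problem are known from other fields. Weaver and Lobkis found that two coupled reverberant bodies need not share their energy equally~\cite{Weaver}. Gr\"onqvist and Guhr modeled this effect, including an overshoot of the transferred energy, by two random matrices with a dense Gaussian coupling. They solved the $2\times2$ case and simulated larger ones~\cite{Guhr}. Tschersich and Efetov obtained stationary eigenfunction statistics for a many-channel tunnel contact~\cite{Tschersich}. Michler \textit{et al.} determined numerically the long-time weight transmitted through a few-channel opening~\cite{Michler}, and incomplete equilibration through such an opening was reported again recently~\cite{Rivas}. Stone, Yang and Yin proved that coupled Wigner matrices pass from unmixed to mixed when the Hilbert--Schmidt norm of the coupling is of order one~\cite{Stone}, which is precisely the regime of a point contact. Exact time-dependent results exist for one cavity, closed~\cite{Prigodin} or open~\cite{Savin}; see Ref.~\cite{FS} for a current survey. We know of none for two closed cavities joined by finitely many channels of arbitrary transparency.

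This paper gives that solution for broken time-reversal symmetry. Section~\ref{sec:comp} states the discharge law and compares it with the RC law. Section~\ref{sec:abs} converts the dynamics into a stationary problem with absorption and solves it. Section~\ref{sec:iso} returns to the time domain, which completes the proof, and derives the consequences.

\section{Comparison between thermal and phase-coherent reservoirs}\label{sec:comp}

We set $\hbar=1$ and take the single-particle Hamiltonian
\begin{equation}
H=\begin{pmatrix}H_L&v_L^\dagger&0\\ v_L&H_C&v_R\\ 0&v_R^\dagger&H_R\end{pmatrix}.
\end{equation}
The junction $H_C$ is any fixed Hermitian matrix of finite size. It is attached to the first $m$ sites of reservoir $\sigma=L,R$ by a fixed matrix $v_\sigma$ with $m$ columns, which we pad with zeros where needed. The $H_\sigma$ are independent $N_\sigma\times N_\sigma$ matrices from the Gaussian unitary ensemble (GUE), with entries of variance $1/N_\sigma$. This is the standard model of a chaotic trap without time-reversal symmetry~\cite{Beenakker}.

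We let $N\to\infty$ with $N_\sigma/N\to c_\sigma>0$, and write the physical time as $Nt$. The density of states is $N_\sigma\rho(E)$, with $\rho=\sqrt{4-E^2}/2\pi$. In our units the Heisenberg times are $t_\sigma=2\pi c_\sigma\rho(E)$, and we define
\begin{equation}
t_\pm=\tfrac12|t_L\pm t_R|,\qquad 1/t_*=1/t_L+1/t_R .
\end{equation}

If each reservoir is replaced by $m$ semi-infinite chains, the junction has the scattering matrix
\begin{equation}\label{S}
S=1-2iV^\dagger(D+iVV^\dagger)^{-1}V,
\end{equation}
where $V=(V_L,V_R)=\sqrt{\pi\rho}\,(v_L,v_R)$ and $D=E-H_C-\frac E2\sum_\sigma v_\sigma v_\sigma^\dagger$. Let $T_1,\dots,T_M$ be the nonzero eigenvalues of $S_{RL}S_{RL}^\dagger$, and put $g_k=\sum_aT_a^k$. The Landauer conductance is $g_1/2\pi$.

The junction enters the discharge law through two rational functions,
\begin{align}
\psi(u,y)&=\prod_{a=1}^M\frac{1-T_au}{1+T_ay},\\
\Lambda&=(u+y)\left[\partial_u\,u(1-u)\,\partial_u+\partial_y\,y(1+y)\,\partial_y\right]\frac{\psi-1}{u+y}.\label{Lambda}
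\end{align}
For $t_-\le p\le t_+\le q$, we write $\Lambda(p,q)$ for the value of $\Lambda$ at
\begin{equation}\label{uy}
u=\frac{t_+^2-p^2}{t_Lt_R}\in[0,1],\qquad y=\frac{q^2-t_+^2}{t_Lt_R}\ge0 .
\end{equation}
For $q<t_+$ we set $\Lambda(p,q)=0$.

\medskip\noindent\textbf{Discharge law.} \textit{Let noninteracting particles start with the one-body density matrix $\varrho=f_L(H_L)\oplus\varrho_C\oplus f_R(H_R)$, where $\varrho_C$ is fixed and the $f_\sigma$ are bounded and piecewise continuous. Let $\Delta N_R$ be the change in the expected number of particles in the right reservoir, for one realization of $H$. Then}
\begin{equation}\label{law}
\frac{\Delta N_R(Nt)}{N}\longrightarrow\int_{-2}^2\frac{dE}{2\pi}\,[f_L(E)-f_R(E)]\int_0^t dt'\,\G_E(t')
\end{equation}
\textit{in probability, uniformly on bounded intervals of $t$, where}
\begin{equation}\label{G}
\boxed{\;\G_E(t)=\int_t^\infty\frac{dx}{x^2}\int_{t_-}^{t_+}dp\,\big[\Lambda(p,x+p)-\Lambda(p,x-p)\big].\;}
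\end{equation}

We drop the index $E$ from now on. If $T_a$ and $t_\sigma$ vary little across the bias window, the limiting current is $\G(t)\Delta\mu/2\pi$, where $\Delta\mu$ is the initial bias. Thermal reservoirs would give $\G(t)=g_1e^{-g_1t/t_*}$ instead, since $t_\sigma/2\pi$ plays the role of a capacitance. Table~\ref{tab} lists the differences, which are derived in Section~\ref{sec:iso}.

\begin{table}[h]
\begin{tabular}{|l|c|c|}
\hline
 & Thermal reservoirs & Phase-coherent reservoirs\\ \hline
$\G(0)$ & $g_1$ & $g_1$\\ \hline
$t_*\G'(0)$ & $-g_1^2$ & $-g_1^2$\\ \hline
$t_*^2\G''(0)$ & $g_1^3$ & $g_1^3-\sum_aT_a^2(1-T_a)$\\ \hline
Information in the curve & $g_1$ only & Every $T_a$\\ \hline
Direction of the current & Fixed & Always reverses\\ \hline
Late times & Exponential & $\propto-t^{-2M-2}$\\ \hline
\end{tabular}
\caption{\label{tab}The two discharge laws for a junction with $M\ge1$ open channels.}
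\end{table}

\section{Transport through an absorbing circuit}\label{sec:abs}

A Laplace transform in time is equivalent to uniform absorption, and absorption acts as an extra lead~\cite{BB}. The two absorbers sit on opposite sides of the junction. The central step below is to move them next to each other, where they form a Fabry--P\'erot resonator that can be averaged exactly.

\subsection{From time to absorption}

Put $\nu_N(t)=\Delta N_R(Nt)/N$. Fix $s>0$, and let $\eta=s/N$, $z=E+i\eta/2$, $G=(z-H)^{-1}$ and $G_\sigma=(z-H_\sigma)^{-1}$. Let $\Pi_\sigma$ project on reservoir $\sigma$, and let $\varrho_\sigma=f_\sigma(H_\sigma)$. Since the junction is finite, the Heisenberg-picture projectors give
\[
\Delta N_R=\tr\,\varrho_L\Pi_R(Nt)-\tr\,\varrho_R\Pi_L(Nt)+O(1).
\]
By Plancherel's identity,
\begin{equation}\label{lap}
s^2\!\int_0^\infty\! dt\,e^{-st}\nu_N(t)=\int\frac{dE}{2\pi}\,\eta^2\,\tr\big[G_{RL}\varrho_LG_{RL}^\dagger-G_{LR}\varrho_RG_{LR}^\dagger\big]+O(N^{-1}).
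\end{equation}
The block $G_{RL}$ equals $G_Rv_R^\dagger G_Cv_LG_L$, where $G_C=(z-H_C-\sum_\sigma v_\sigma G_\sigma v_\sigma^\dagger)^{-1}$. The first term of the integrand therefore takes the Caroli form~\cite{Caroli}
\begin{equation}\label{caroli}
\tr\big[\Gamma_RG_C\Gamma_L^fG_C^\dagger\big],\qquad
\Gamma_\sigma=\eta\,v_\sigma G_\sigma G_\sigma^\dagger v_\sigma^\dagger,\qquad
\Gamma_\sigma^f=\eta\,v_\sigma G_\sigma\varrho_\sigma G_\sigma^\dagger v_\sigma^\dagger .
\end{equation}
The second term follows by exchanging $L$ and $R$.

The identity $i(G_C-G_C^\dagger)=G_C^\dagger(\eta+\Gamma_L+\Gamma_R)G_C$ shows that $\Gamma_R^{1/2}G_C\Gamma_L^{1/2}$ is a block of a subunitary scattering matrix. Its rank is at most $m$, so (\ref{caroli}) is bounded by $m\sup|f_L|$.

Energies $|E|>2-\epsilon$ contribute at most a constant times $\int_{|E|>2-\epsilon}dE\,\eta^2\,\tr\,GG^\dagger/2\pi$. The semicircle law is unaffected by a coupling of finite rank, so this quantity tends to $s(c_L+c_R)\int_{|E|>2-\epsilon}\rho\,dE$, which vanishes with $\epsilon$. It is thus enough to treat almost every fixed $E$ in $(-2,2)$. We take $E$ to be a continuity point of both $f_\sigma$ that is not an eigenvalue of $H_C$.

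\subsection{The local limit of a reservoir}

We use the following standard facts~\cite{RMT}. GUE eigenvectors are Haar distributed and independent of the eigenvalues. The eigenvalues form a determinantal process with a positive kernel $K$. On compact subsets of $(-2,2)$, one has $K(x,x)=N_\sigma\rho(x)+O(1)$, and $K$ tends to the sine kernel on the scale of the level spacing. Near two distinct points of $(-2,2)$, $K(x,x')=O(1)$. The eigenphases of a Haar unitary matrix are also determinantal, with uniform density and the same local limit.

Let $\{x_j\}$ be the sine process of density $1/2\pi$, and let $\xi_j$ be independent standard complex Gaussian vectors in $\mathbb C^m$. Define
\begin{equation}
Y(\gamma)=\lim_{X\to\infty}\sum_{|x_j|<X}\frac{2\xi_j\xi_j^\dagger}{\gamma/2+ix_j}.
\end{equation}
Almost surely $\mathrm{Re}\,Y=(Y+Y^\dagger)/2$ is positive definite, so $\R(\gamma)=(Y-1)(Y+1)^{-1}$ is a strict contraction. Write $[\,\cdot\,]_m$ for the upper left $m\times m$ block. We claim that, in distribution,
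\begin{equation}\label{local}
[G_\sigma]_m\to\frac E2-i\pi\rho\,Y(st_\sigma),\qquad
\left[\frac{1+rU}{1-rU}\right]_m\to Y(\gamma).
\end{equation}
In the second statement $U$ is Haar distributed in $U(n)$, and $n(1-r)\to\gamma/2$. The first limit is independent at two distinct energies. Scalar versions of these limits are treated in Ref.~\cite{AW}.

To prove the claim, note that $m$ rows of a Haar matrix are orthonormalized Gaussian rows. Up to matrix factors that tend to the identity, $[G_\sigma]_m$ is therefore distributed as $N_\sigma^{-1}\sum_j\xi_j\xi_j^\dagger/(z-E_j)$. Write $E_j=E+x_j/Nt_\sigma$. The terms with $|x_j|<X$ converge to $-i\pi\rho$ times the truncated sum in $Y$. The mean of the remaining terms is
\[
\mathrm{P}\!\!\int\frac{\rho(x)\,dx}{E-x}+O(1/X)+o(1)=\frac E2+O(1/X)+o(1).
\]
For a determinantal process with a positive kernel, $\mathrm{Var}\sum_j\phi(E_j)\le\int|\phi(x)|^2K(x,x)\,dx$. Each entry of the remainder thus has variance $O(1/X)+o(1)$. The same bound shows that the limit defining $Y$ exists in mean square. Taking $N\to\infty$ and then $X\to\infty$ proves the first statement. The second follows in the same way from eigenphases $-x_j/n$; the mean of the remainder is now $O(1/X)$ by symmetry. Finally, $K(x,x')=O(1)$ makes the rescaled correlation functions near two distinct energies factorize, which gives the independence.

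Now let $Y=Y_L\oplus Y_R$, with independent blocks $Y_\sigma=Y(st_\sigma)$. By (\ref{local}),
\[
G_C\to(D+iVYV^\dagger)^{-1},\qquad \Gamma_\sigma\to2V_\sigma(\mathrm{Re}\,Y_\sigma)V_\sigma^\dagger .
\]
The inverse exists, because a null vector would be annihilated by $V^\dagger$ and would then be an eigenvector of $H_C$ with eigenvalue $E$. The mean norm of $\Gamma_\sigma^f-f_\sigma(E)\Gamma_\sigma$ is at most a constant times
\[
\int dx\,\frac{K(x,x)}{N_\sigma}\,\frac{\eta\,|f_\sigma(x)-f_\sigma(E)|}{(x-E)^2+\eta^2/4},
\]
which tends to zero. The integrand of (\ref{lap}) therefore converges in distribution to $(f_L-f_R)\T$, where $\T=\tr[\Gamma_RG_C\Gamma_LG_C^\dagger]$ is evaluated in the limit. We have used flux conservation, which makes $\T$ the same in both directions.

The integrand is bounded and is asymptotically independent at distinct energies, so the variance of its integral tends to zero. Hence, in probability,
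\begin{equation}\label{laplim}
s^2\int_0^\infty dt\,e^{-st}\nu_N(t)\to\int_{-2}^2\frac{dE}{2\pi}\,(f_L-f_R)\,\avg{\T}.
\end{equation}
It remains to compute $\avg\T$.

\subsection{Reordering the circuit}

Let $\R=\R_L\oplus\R_R$ with $\R_\sigma=\R(st_\sigma)$, so that $Y=(1+\R)/(1-\R)$. In the limit above,
\begin{equation}
S(1-\R S)^{-1}=(1-\R)^{-1}-2i(1-\R)^{-1}V^\dagger G_CV(1-\R)^{-1}.
\end{equation}
For invertible $D$ this follows from $S=(1-i\mathcal K)/(1+i\mathcal K)$ and $V^\dagger G_CV=\mathcal K(1+iY\mathcal K)^{-1}$, where $\mathcal K=V^\dagger D^{-1}V$. It extends to all $D$ by continuity. We also have
\[
\mathrm{Re}\,Y=(1-\R)^{-1}(1-\R\R^\dagger)(1-\R^\dagger)^{-1}=(1-\R^\dagger)^{-1}(1-\R^\dagger\R)(1-\R)^{-1}.
\]
Together these give, in the Hilbert--Schmidt norm,
\begin{equation}\label{series}
\T=\big\|(1-\R_R^\dagger\R_R)^{1/2}\,[S(1-\R S)^{-1}]_{RL}\,(1-\R_L\R_L^\dagger)^{1/2}\big\|^2 .
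\end{equation}
This is the total transmission of the junction placed between any two lossless scatterers whose inner reflection matrices are $\R_L$ and $\R_R$.

We approximate it by a chain of four elements with $n$ channels on each side:
\begin{equation}\label{chain}
\text{mirror }L\;-\;\text{cavity}\;-\;\text{junction}\;-\;\text{mirror }R .
\end{equation}
Mirror $\sigma$ has reflection amplitude $r_\sigma=e^{-st_\sigma/2n}$ in every channel. The cavity has a Haar scattering matrix in $U(2n)$. The junction is padded with $n-m$ perfectly reflecting channels. Neighboring elements are linked by independent Haar unitaries, one for each direction of propagation.

For a unitary $U$, split into its first $m$ channels and the rest, define
\[
F(U,r)=U_{11}+rU_{12}(1-rU_{22})^{-1}U_{21}.
\]
Closing some channels of a Haar scattering matrix with perfect reflectors leaves a Haar matrix on the others, because the result is unitary and left invariant. The $m$ original channels of the junction therefore see the reflection matrix $F(U,r_L)$ on the left and $r_RF(U',r_R)$ on the right. Here $U\in U(n+m)$ and $U'\in U(n)$ are independent Haar matrices.

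The Schur complement formula gives $[(1+rU)/(1-rU)]_m=(1+rF)/(1-rF)$. By (\ref{local}), the two reflection matrices converge to $\R_L$ and $\R_R$. Since (\ref{series}) is bounded and continuous, the mean transmission $\avg{\T_n}$ of the chain tends to $\avg\T$.

The elements of the chain may be permuted without changing $\avg{\T_n}$. This is Gelfand's argument, known for products of isotropic random matrices as a weak commutation relation~\cite{Gelfand}. First give the closed channels a small transmission, so that every element has a transfer matrix in $U(n,n)$. Its polar decomposition is $k\,a\,k'$, with $a$ Hermitian and $k,k'\in U(n)\times U(n)$~\cite{Beenakker}. The links, together with unitaries at the two ends that do not affect the transmission, make $k$ and $k'$ independent Haar matrices. Any transfer matrix $A$ with this two-sided invariance has the same law as $A^\dagger$. For two independent ones the product is again invariant, so in law
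\[
AB\sim(AB)^\dagger=B^\dagger A^\dagger\sim BA .
\]
We use this to rearrange (\ref{chain}) as
\begin{equation}\label{chain2}
\text{junction}\;-\;\text{cavity}\;-\;\text{mirror }L\;-\;\text{mirror }R .
\end{equation}
In both orders the junction faces strictly contractive reflection matrices, so the small transmission can be sent back to zero.

The two mirrors now form a Fabry--P\'erot resonator with transmission eigenvalues
\begin{equation}\label{FP}
\tau_j=\frac{\Theta}{|1-re^{i\theta_j}|^2},\qquad r=r_Lr_R,\qquad\Theta=(1-r_L^2)(1-r_R^2),
\end{equation}
where the $e^{i\theta_j}$ are the eigenvalues of a Haar matrix $U\in U(n)$. What is left is a single cavity with two nonideal leads. Their transmissions are $\{T_a\}$ and $\{\tau_j\}$.

\subsection{A cavity with two nonideal leads}

Put $\chi(u,y)=\prod_j(1-\tau_ju)/(1+\tau_jy)$. At fixed $\tau_j$, the mean transmission of the cavity is
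\begin{equation}\label{vwz}
\int_0^1\!du\int_0^\infty\!dy\;\frac{u(1-u)\,\partial_u\psi\,\partial_u\chi+y(1+y)\,\partial_y\psi\,\partial_y\chi}{(u+y)^2}.
\end{equation}
This is the unitary form of the Verbaarschot--Weidenm\"uller--Zirnbauer formula, usually obtained by supersymmetry~\cite{VWZ}. We include a direct proof.

After the closed channels are eliminated, the cavity is a Haar matrix $\Omega\in U(k)$ with $k=M+n$. Let $T_c=1-R_c>0$ denote the transmission of channel $c$ in either lead. The probability of scattering between channels $a\ne b$ is $T_aT_b|[\Omega(1-B\Omega)^{-1}]_{ab}|^2$, where $B=\mathrm{diag}\sqrt{R_c}$. Its mean is
\[
T_aT_b\,\frac{\partial^2\Phi}{\partial B_{ba}\,\partial\bar B_{ba}},\qquad
\Phi(B)=\big\langle|\tr\ln(1-B\Omega)|^2\big\rangle .
\]

Let $s_{ij}$ be the Schur function of the hook $(i+1,1^j)$, with $i\ge0$ and $0\le j<k$. We need the standard identities~\cite{Macdonald}
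\begin{gather}
\tr A^l=\sum_{i+j+1=l}(-1)^js_{ij}(A),\qquad
s_{ij}(1_k)=\frac{(k+i)!}{(k-j-1)!\,i!\,j!\,(i+j+1)},\nonumber\\
\frac{\det(1+\beta A)}{\det(1-\alpha A)}=1+(\alpha+\beta)\sum_{i,j}s_{ij}(A)\,\alpha^i\beta^j .\label{hook}
\end{gather}
By Schur orthogonality, $\avg{|s_{ij}(B\Omega)|^2}=s_{ij}(BB^\dagger)/s_{ij}(1_k)$, and different hooks are uncorrelated. Hence $\Phi=\sum_{i,j}I_{ij}\,s_{ij}(BB^\dagger)$, with
\begin{equation}\label{Iij}
I_{ij}=\frac{i!\,j!\,(k-j-1)!}{(k+i)!\,(i+j+1)}
=\int_0^1\!d\alpha\int_0^\infty\!d\beta\;\frac{\alpha^i\beta^j}{\alpha+\beta}\left(\frac{1-\alpha}{1+\beta}\right)^k .
\end{equation}
To verify the second equality, note that $\phi=\alpha^i\beta^j/(\alpha+\beta)$ obeys $\partial_\alpha(\alpha\phi)+\partial_\beta(\beta\phi)=(i+j+1)\phi$. An integration by parts turns the integral into
\[
\frac{k}{i+j+1}\int_0^1\alpha^i(1-\alpha)^{k-1}d\alpha\int_0^\infty\beta^j(1+\beta)^{-k-1}d\beta,
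\]
and the two beta integrals give the stated value.

Adding an entry $B_{ba}$ to the diagonal matrix $B$ preserves $\det BB^\dagger$ and raises $\tr BB^\dagger$ by $|B_{ba}|^2$. On symmetric functions of the eigenvalues of $BB^\dagger$, the mixed derivative therefore acts as $(R_a\partial_{R_a}-R_b\partial_{R_b})/(R_a-R_b)$, extended by continuity to $R_a=R_b$. Each $s_{ij}(BB^\dagger)$ is a sum of squared moduli of polynomials in $B$, so every differentiated term is nonnegative. We may thus exchange the sum with the integral (\ref{Iij}) and apply (\ref{hook}). The mean scattering probability becomes
\begin{multline*}
T_aT_b\iint\frac{d\alpha\,d\beta}{(\alpha+\beta)^2}\prod_c\frac{(1-\alpha)(1+\beta R_c)}{(1+\beta)(1-\alpha R_c)}\\
\times\left[\frac{\alpha}{(1-\alpha R_a)(1-\alpha R_b)}+\frac{\beta}{(1+\beta R_a)(1+\beta R_b)}\right].
\end{multline*}
Substitute $\alpha=y/(1+y)$ and $\beta=u/(1-u)$. The measure becomes $du\,dy/(u+y)^2$, and the product becomes $\psi\chi$. Summing over $a$ in one lead and $b$ in the other gives (\ref{vwz}).

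Next we move the derivatives off $\chi$. Since $\psi=1$ at $u=-y$, the quotient $(\psi-1)/(u+y)$ is a polynomial in $u$, and its only poles in $y$ are at $-1/T_a$. Direct differentiation shows that the vector field
\[
\mathbf J=(u+y)^{-2}\big(u(1-u)\partial_u\psi,\;y(1+y)\partial_y\psi\big)
\]
has divergence $W=\Lambda/(u+y)^2$. For $u+y\le1$, Eq.~(\ref{Lambda}) gives $|\Lambda|\le C(u+y)$. For larger $u+y$, the expression $(u+y)^2\,\mathrm{div}\,\mathbf J$ is bounded, because $y^l|\partial_y^l\psi|$ and $|\partial_u^l\psi|$ are. Thus
\begin{equation}\label{bound}
|\Lambda|\le C\min(1,u+y),
\end{equation}
where $C$ depends only on $m$. In addition, $\Lambda=O(y^{-M})$ at large $y$.

The field $\mathbf J$ has no flux through $u=0$, $u=1$, $y=0$ or $y=\infty$. Its outward flux through a small segment $u+y=\epsilon$ tends to $g_1$, while $1-\chi=O(\epsilon)$ there. The divergence theorem gives
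\begin{equation}\label{Wform}
\iint du\,dy\,W=g_1,\qquad \avg{\T_n}=\iint du\,dy\,W\,\big(1-\avg\chi\big).
\end{equation}

\subsection{Averaging the resonator}

Define $0<\lambda\le\kappa\le1$ by
\[
\kappa+\kappa^{-1}=r+r^{-1}-u\Theta/r,\qquad \lambda+\lambda^{-1}=r+r^{-1}+y\Theta/r .
\]
This is possible because $(1-r)^2-\Theta=(r_L-r_R)^2\ge0$. Equation~(\ref{FP}) then gives
\[
\chi=\left(\frac\lambda\kappa\right)^n\left|\frac{\det(1-\kappa U)}{\det(1-\lambda U)}\right|^2 .
\]
Equation~(\ref{hook}) and the orthonormality of characters yield the simplest case of the ratios theorem~\cite{Bump},
\begin{equation}
\avg\chi=\left(\frac\lambda\kappa\right)^n\Big[1+(\kappa-\lambda)^2\sum_{i\ge0}\lambda^{2i}\sum_{j<n}\kappa^{2j}\Big].
\end{equation}
As $n\to\infty$, we have $n(1-r)\to st_+$ and $n^2\Theta\to s^2t_Lt_R$. Hence $n(1-\kappa)\to sp$ and $n(1-\lambda)\to sq$, with $p$ and $q$ as in (\ref{uy}). Since $0\le\chi\le1$ and $W$ is integrable, dominated convergence gives
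\begin{equation}\label{Tfinal}
\avg\T=\iint du\,dy\,W\left[1-\frac{(q+p)^2e^{-s(q-p)}-(q-p)^2e^{-s(q+p)}}{4pq}\right].
\end{equation}

\section{Transport in the isolated circuit}\label{sec:iso}

Equation~(\ref{Tfinal}) depends on $s$ only through two exponentials, so it can be inverted by inspection. The bracket equals $s\int_0^\infty dt\,e^{-st}\omega(t)$, where
\begin{equation}\label{omega}
\omega(t)=\begin{cases}1,&t<q-p,\\ -(q-p)^2/4pq,&q-p<t<q+p,\\ 0,&t>q+p.\end{cases}
\end{equation}
Each point $(u,y)$ contributes a period of forward flow followed by a period of backflow.

In the variables (\ref{uy}), $W\,du\,dy=4pq\,\Lambda\,dp\,dq/(q^2-p^2)^2$. With $\vartheta$ the step function,
\begin{equation}\label{Gomega}
\iint du\,dy\,W\omega(t)=\iint dp\,dq\,\Lambda\left[\frac{\vartheta(q-p-t)}{(q-p)^2}-\frac{\vartheta(q+p-t)}{(q+p)^2}\right].
\end{equation}
Setting $x=q\mp p$ in the two terms identifies this with the function $\G(t)$ of (\ref{G}). By (\ref{bound}), both terms converge absolutely, and their bounds depend only on $m$ and $c_L/c_R$. Therefore $\G$ is bounded uniformly in $E$ and $t$, and $\avg\T=s\int_0^\infty dt\,e^{-st}\G(t)$.

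Equation~(\ref{laplim}) now says that the Laplace transforms of the two sides of (\ref{law}) agree in the limit. Moreover, $\nu_N(0)=0$, and $|\nu_N'|\le\|\varrho\|\,\|[H,\Pi_R]\|_1$ is bounded independently of $N$. From any subsequence we can extract another along which (\ref{laplim}) holds almost surely for all rational $s$. The Arzel\`a--Ascoli theorem and the uniqueness of Laplace transforms then give uniform convergence on bounded intervals. This proves the discharge law. In the rest of the section we take $M\ge1$.

\subsection{Early times}

Equations (\ref{Wform}) and (\ref{omega}) give $\G(0)=g_1$. The quasi-steady current thus has the Landauer value, although the reservoirs never thermalize. For $t<\min(t_L,t_R)$, only the first term of (\ref{G}) contributes to the slope:
\begin{equation}\label{early}
-t^2\G'(t)=\int_{t_+}^{t_++t}dq\,\Lambda(q-t,q).
\end{equation}
Expanding (\ref{Lambda}) near the origin gives
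\[
\Lambda=(u+y)(g_1^2+w_1u+w_2y+\cdots),\qquad w_1+w_2=2(g_2-g_3-g_1^3).
\]
Put $q=t_++(1-\xi)t$ with $0\le\xi\le1$. Then $u\simeq\xi t/t_*$ and $y\simeq(1-\xi)t/t_*$, and the $t^2$ term of $u+y$ averages to zero over $\xi$. We obtain
\begin{equation}
\G(t)=g_1e^{-g_1t/t_*}-\frac{t^2}{2t_*^2}\sum_aT_a^2(1-T_a)+O(t^3).
\end{equation}
The RC law holds to first order. The next order already distinguishes junctions of equal conductance.

In fact, given $t_L$ and $t_R$, any initial segment of $\G$ determines all the $T_a$. The integrand of (\ref{early}) is a polynomial in $t$ and a rational function of $q$. Its only poles are at $\pm q_a$, where $q_a^2=t_+^2-t_Lt_R/T_a$. The analytic continuation of (\ref{early}) can therefore be singular only at $t=\pm q_a-t_+$, and at these points the upper limit of integration has $u=0$.

Suppose that $T_a<1$ has multiplicity $\mu$. At $u=0$, the term $y(1+y)\partial_y^2\psi$ gives $\Lambda$ a pole of order exactly $\mu+2$ in $y$, and all other terms have lower order. The continuation of (\ref{early}) therefore diverges at $t=q_a-t_+$ with order $\mu+1$, or $2\mu+3$ if $q_a=0$. The positions and orders of the singularities identify every $T_a<1$ and its multiplicity. The number of perfect channels then follows from $\G(0)$. This is a uniqueness statement; we make no claim about its stability against noise.

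\subsection{Late times}

At large $y$,
\[
\Lambda=y^{-M}c(u)+O(y^{-M-1}),\qquad
c(u)=\big[M(M+1)+\partial_u\,u(1-u)\,\partial_u\big]\prod_a(T_a^{-1}-u),
\]
and this expansion of a rational function may be differentiated. The bracket in (\ref{G}) is then asymptotic to $-4Mp\,(t_Lt_R)^Mc(u)\,x^{-2M-1}$. We use $2p\,dp=-t_Lt_R\,du$ and note that the derivative term in $c$ integrates to zero. The result is
\begin{equation}\label{tail}
\G(t)\sim-M^2\left(\frac{t_Lt_R}{t^2}\right)^{M+1}\int_0^1du\prod_a\left(\frac1{T_a}-u\right),\qquad t\to\infty .
\end{equation}
The integral is positive, so the current reverses for every junction and every ratio of reservoir sizes.

The backflow also obeys a sum rule. From (\ref{omega}), $\int_0^\infty t\,\omega(t)\,dt=0$ for all $p$ and $q$. Since $Wq^2$ is integrable, it follows that
\begin{equation}
\int_0^\infty dt\;t\,\G(t)=0 .
\end{equation}
Plotted against time, the transferred particle number therefore encloses equal areas above and below its final value.

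\subsection{Conductance plateaus}

Take $M$ perfect channels and equal reservoirs, and measure time in units of the common Heisenberg time $t_H$. Then $1-u=p^2$ and $1+y=q^2$, and
\[
\Lambda=M^2(q^2-p^2)\,p^{2M-2}q^{-2M-2}.
\]
In both terms of (\ref{G}), the substitution $\zeta=p/q$ turns $\Lambda\,dp$ into $(M^2/x)(1-\zeta^2)\zeta^{2M-2}d\zeta$. In the first term, $\zeta$ runs from $\max(0,1-x)$ to $1/(1+x)$. The second is present for $x>1$, with $\zeta$ running from $0$ to $\min[x-1,1/(x-1)]$. Hence
\begin{equation}\label{plateau}
\G'(t)=-\frac{M^2}{t^3}\int_{\zeta_0}^{1/(1+t)}(1-\zeta^2)\,\zeta^{2M-2}\,d\zeta,\qquad
\zeta_0=\min\left(|1-t|,\frac1{|1-t|}\right).
\end{equation}

The inequality $\zeta_0<1/(1+t)$ holds exactly when $0<t<\sqrt2$. The current therefore decreases until $t=\sqrt2$ and afterwards increases to zero. It has a single zero, and the backflow is largest at $\sqrt2\,t_H$ for every $M$. For $M\to\infty$ at fixed $Mt$, Eq.~(\ref{plateau}) gives $\G/M\to e^{-2Mt}$, which recovers the RC law.

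On the first plateau, define $A(t)=(1+t)^{-1}+\frac16(1+t)^{-2}-\ln|1+t|$. Integrating (\ref{plateau}) from $\G(0)=1$ gives
\begin{equation}\label{one}
\G(t)=A(t)+\begin{cases}
\frac t3-\frac16,&0\le t\le1,\\[2pt]
2\ln t+\frac{2}{3t^2}-\frac t3-\frac16,&1\le t\le2,\\[2pt]
2\ln t+\frac{2}{3t^2}+A(-t),&t\ge2 .
\end{cases}
\end{equation}
The last branch decays as $-1/2t^4$, in agreement with (\ref{tail}). The current vanishes at $t\approx1.04$, about two RC times, when the exponential law would still give $13\%$ of its initial value. The largest backflow is $\G(\sqrt2)\approx-0.050$.

Finally, $\int_0^\infty\omega\,dt=(q^2-p^2)/2q$ gives $\int_0^\infty\G\,dt=M/(2M+1)$, compared with $1/2$ for the RC law. For one channel, the imbalance thus drops to about $0.22$ of its initial value and then climbs back to $1/3$.

\section{Conclusion and outlook}

For chaotic reservoirs with broken time-reversal symmetry, Eq.~(\ref{G}) settles the comparison between isolated and open circuits raised in Ref.~\cite{Review}. An isolated, collisionless circuit reproduces the Landauer conductance and the initial RC slope. At later times it follows a different universal law, which depends on all the transmission eigenvalues and always includes a backflow. The law holds for a single large sample. Temperature does not wash it out as long as $T_a$ and $t_\sigma$ vary little over the bias window, because it holds at each energy separately. Only the one-body density matrix enters, so it applies equally to noncondensed ideal bosons.

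The time scale is within reach of small samples. For $N_p$ fermions in a two-dimensional box, $t_H=hN_p/E_F$, which is $0.2$~s for $N_p=10^3$ and $E_F/h=5$~kHz. Collisions and other sources of dephasing must be slow on this scale, and time reversal must be broken, for example by an artificial gauge field~\cite{Dalibard}. The exponential discharge reported in Ref.~\cite{Krinner} was measured with weak collisions present and with time reversal intact, so it does not test our result.

Two extensions are left open. One is the time-reversal-symmetric case, where the resonator average involves half-integer powers of characteristic polynomials. The other is the crossover to the exponential law as collisions are switched on, which cold atoms can explore by tuning the scattering length.

\end{document}
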